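\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{con}{Condition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\pen}{\operatorname{pen}}

\title{Identification and estimation of renewal processes under an arbitrary transformation of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}

A trend-renewal process is a renewal process observed on an unknown time scale. Existing methods for estimating its gap distribution restrict this scale by parametric, shape or smoothness assumptions. We show that no restriction is needed when two independent sequences of events share the scale. The order in which their events occur determines both gap distributions up to a common scale factor, provided only that they have densities and finite means. We also find the one direction in which the linearized problem can be degenerate. Under mild integrability conditions we obtain a strongly consistent nonparametric estimator and $\sqrt n$-consistent, asymptotically normal estimators in parametric families. Their distributions do not depend on the time scale.

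\section{Introduction}

The trend-renewal model, introduced for gamma gaps by Berman \cite{Be} and in general by Lindqvist, Elvebakk and Heggland \cite{LEH}, describes event times $T_1<T_2<\cdots$ by the relation
\begin{equation}\label{trp}
\Gamma(T_j)-\Gamma(T_{j-1})=X_j .
\end{equation}
Here $\Gamma$ is an unknown increasing function and the $X_j$ are iid with distribution $F$. Exponential $F$ gives the nonhomogeneous Poisson process, and linear $\Gamma$ gives the renewal process. In reliability, $\Gamma$ represents accumulated wear and $F$ the effect of repair \cite{Li}. In neurophysiology, \eqref{trp} is known as the time-rescaled renewal model. There $\Gamma$ is the integrated firing rate and $F$ describes the irregularity of the spikes.

The basic difficulty is to separate $F$ from $\Gamma$, since any increasing sequence can be mapped onto any other by a change of time. The available methods therefore restrict the trend. It is parametric in \cite{LEH,SD}, has a monotone derivative in \cite{HL}, and is smooth in \cite{GL}. Miura, Okada and Amari \cite{MOA} estimate the shape of a gamma distribution when successive gaps share a rate. Aghamohammadi, Chandrasekaran and Engel \cite{ACE} estimate an index of irregularity when the rate varies slowly. Amarasingham, Geman and Harrison \cite{AGH} stress that, without assumptions of this kind, the division of spiking variability into rate and irregularity is ambiguous. To our knowledge it has remained open whether a fixed number of sequences suffices to recover $F$ when nothing is assumed about $\Gamma$.

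In this paper we show that two sequences suffice. We consider two units on a common time scale,
\begin{equation}\label{model}
\Gamma(T_{ij})=X_{i1}+\cdots+X_{ij},\qquad i=1,2,\quad j\ge1,
\end{equation}
where the $X_{ij}$ are independent and $X_{ij}$ has distribution $F_i$. The units may be two machines in one environment, or two neurons whose rates are proportional. The distributions $F_1$ and $F_2$ need not be related. The model is invariant under increasing transformations of time. The maximal invariant is the sequence of labels $W_1,W_2,\ldots$, where $W_k\in\{1,2\}$ is the unit responsible for the $k$th event in the merged record. The problem is thus to recover two renewal processes from the order of their events alone.

The closest result is due to Nurgalieva, Silva and Renner \cite{NSR}. They reconstruct the waiting time distribution of a clock from the order of its ticks relative to a reference clock that is known to be Poisson. In that case the number of reference ticks in a gap has a mixed Poisson law, which determines the mixing distribution. We assume no known reference. Both distributions are unknown, and neither needs smoothness or moments beyond the first. This is false if simultaneous events are allowed (Example \ref{ex:atom}), and the linearized statement is false even for smooth densities (Example \ref{ex:null}).

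Several ingredients of the proof have earlier sources. The labels are the signs of a switching random walk in the sense of Kemperman \cite{Ke}, whose stationary laws are studied in \cite{Bo,Vy}. Linear spaces generated by label probabilities are standard in the identification of functions of finite Markov chains \cite{BK}. The second identity in \eqref{lyap} below is a form of the Lyapunov equation used in the inverse spectral theory of Hankel operators \cite{MPT}. Inversion of a Volterra operator followed by solution of a Fredholm equation of the second kind is used for censored transformation models by Dabrowska \cite{Da}. Our main step is to show that the space generated by the labels is invariant under integration, apart from one unknown constant.

Section 2 states the identification results, and Section 3 gives examples. In Section 4 we construct the estimators. The proofs are in Sections 5 and 6.

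\section{Identification}

\subsection{Convolution identities}

Let $L=L^1(0,\infty)$. For $a,b\in L$ put
\[
m(a)=\int_0^\infty a(t)\,dt,\qquad Ia(z)=\int_z^\infty a(t)\,dt,\qquad
(a\star b)(z)=\int_0^\infty a(t)b(z+t)\,dt .
\]
Then $\|a\star b\|\le\|a\|\,\|b\|$. We also use $a\star b$ when one factor is bounded and the other is integrable. If $a$ and $b$ are the densities of independent variables $X$ and $Y$, then $a\star b$ is the subdensity of $Y-X$ on $\{X<Y\}$.

Let $\M$ be the convolution algebra of measures $k=c\delta+a$, where $\delta$ is the unit mass at $0$ and $a\in L$. Write $\hat k$ for the Laplace transform, and set $k\star b=cb+a\star b$. Fubini's theorem gives
\begin{gather}
k_1\star(k_2\star b)=(k_1*k_2)\star b, \label{assoc}\\
I(a\star b)=a\star Ib,\qquad (Ia)\star b+a\star Ib=m(a)\,Ib . \label{lyap}
\end{gather}
For the last identity, note that $((Ia)\star b)(z)=\int a(u)[Ib(z)-Ib(z+u)]\,du$. At $z=0$ it becomes
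\begin{equation}\label{mass}
m(a\star b)+m(b\star a)=m(a)m(b).
\end{equation}

\subsection{Assumptions and notation}

\begin{con}\label{c:model}
\mbox{}
\begin{itemize}
\item[(i)] The relation \eqref{model} holds with a continuous, strictly increasing function $\Gamma$ that maps an interval $[0,\tau)$ onto $[0,\infty)$.
\item[(ii)] The distribution $F_i$ has a density $f_i$ on $(0,\infty)$ and a finite mean $\mu_i$, for $i=1,2$.
\item[(iii)] $\mu_1+\mu_2=1$.
\end{itemize}
\end{con}

The function $\Gamma$ may be random and may depend on the $X_{ij}$, since it does not affect the labels. Part (iii) only fixes the common scale factor, which can be absorbed into $\Gamma$. We write $i'=3-i$, $f=(f_1,f_2)$, $\bar F_i=If_i$ and $\phi_i=\hat f_i$.

Let $Z_k$ be the time, on the scale $\Gamma$, from the $k$th event to the next event of the other unit. Then $\xi_k=(W_k,Z_k)$ is a Markov chain. In state $(i,z)$ a gap $X$ is drawn from $f_i$. The chain moves to $(i,z-X)$ if $X<z$, and to $(i',X-z)$ otherwise. A signed density on the state space is a pair $x=(x_1,x_2)\in L\times L$, with total mass $m(x)=m(x_1)+m(x_2)$. The transition operator on densities is $P=K+H$, where
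\[
(Kx)_i=f_i\star x_i,\qquad (Hx)_{i'}=x_i\star f_i .
\]
By \eqref{lyap} with $a=f_i$ and $b=f_{i'}$, the density
\[
\pi=(\bar F_2,\bar F_1)
\]
is stationary. Let $E_i$ be the projection that keeps the $i$th coordinate and sets the other to zero. For a word $w=w_1\cdots w_l$ of length $|w|=l$ in the letters $1,2$, define
\begin{align}
p_f(w)&=m(E_{w_l}P\cdots E_{w_2}PE_{w_1}\pi), \label{word}\\
\hat p_n(w)&=n^{-1}\#\{1\le k\le n-l+1:\ W_k\cdots W_{k+l-1}=w\}. \nonumber
\end{align}
In particular, $p_f(i)=\mu_{i'}$.

\begin{lem}\label{l:couple}
Under Condition \ref{c:model}, two copies of the chain with any initial laws can be coupled so that they agree from some time on. Each shift-invariant event has the same probability, $0$ or $1$, for all initial laws. Moreover, $\hat p_n(w)\to p_f(w)$ almost surely for every word $w$.
\end{lem}

\begin{proof}
Two random walks with the same absolutely continuous step law and different starting points can be coupled to agree from some step on \cite[Chapter 3]{Th}. Given the initial states, apply this independently to the epochs of unit 1 and of unit 2. The two merged records then agree from some index on. Hence the probability of an invariant event does not depend on the initial state, and L\'evy's zero-one law shows that it is $0$ or $1$. The stationary chain is therefore ergodic, and the conclusion of Birkhoff's theorem holds for every initial law.
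\end{proof}

\subsection{Identification of the gap distributions}

Our main result is the following.

\begin{prop}\label{p:id}
Let $f$ and $\tilde f$ satisfy Condition \ref{c:model}. If $p_f(w)=p_{\tilde f}(w)$ for all words $w$, then $f_1=\tilde f_1$ and $f_2=\tilde f_2$ almost everywhere.
\end{prop}

Together with Lemma \ref{l:couple}, this shows that one realization of the two sequences determines $F_1$ and $F_2$. If $f\ne\tilde f$, the corresponding laws of the data are mutually singular, whatever the two transformations may be. With more than two units the proposition can be applied to pairs.

\begin{cor}
Under Condition \ref{c:model}, the stationary labels are iid if and only if $F_1$ and $F_2$ are both exponential. Their law is invariant under interchange of the two letters if and only if $F_1=F_2$.
\end{cor}

\begin{proof}
Exponential gaps with means $\mu_1,\mu_2$ give iid labels with $p(1)=\mu_2$. Interchanging the letters amounts to interchanging $f_1$ and $f_2$. Both claims now follow from Proposition \ref{p:id}.
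\end{proof}

For estimation at rate $\sqrt n$ we need the linearized statement. Call $\dot f=(\dot f_1,\dot f_2)$ a direction if $\int(1+t)|\dot f_i(t)|\,dt<\infty$ and $m(\dot f_i)=0$. Let $\dot\phi_i$ be the Laplace transform of $\dot f_i$. The expression \eqref{word} is a continuous polynomial in $f$ for the norm of $L^1((1+t)dt)$. We denote its derivative in the direction $\dot f$ by $\dot p(w)$.

\begin{prop}\label{p:lin}
Let $f$ satisfy Condition \ref{c:model}, and let $\dot f$ be a direction such that $\dot p(w)=0$ for all words $w$. Then there is a constant $\gamma\in\R$ such that
\begin{equation}\label{exc}
\dot\phi_1(s)=\gamma s^2\phi_1'(s),\qquad \dot\phi_2(s)=-\gamma s^2\phi_2'(s),\qquad s>0 .
\end{equation}
\end{prop}

Thus the null space of the linearized problem has dimension at most one.

\section{Examples}

The first two examples show that the usual models exclude $\gamma\ne0$ in \eqref{exc}. The last two show the limits of Propositions \ref{p:id} and \ref{p:lin}.

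\begin{ex}\label{ex:common}
\emph{A common renewal distribution.} Suppose that $F_2$ is a rescaled copy of $F_1$ throughout the model, so that $\phi_2(s)=\phi_1(as)$ with $a=\mu_2/\mu_1$. This covers identical systems and systems whose trends differ by an unknown factor. Dividing \eqref{exc} by $s$ and letting $s\downarrow0$ shows that both means, and hence $a$, have derivative zero. Therefore
\[
\dot\phi_2(s)=\dot\phi_1(as)=\gamma a s^2\phi_2'(s).
\]
Comparison with \eqref{exc} gives $\gamma(1+a)=0$. So $\gamma=0$, whatever the family of distributions.
\end{ex}

\begin{ex}\label{ex:gamma}
\emph{Gamma and inverse Gaussian gaps.} Let $F_1$ range over the gamma family, $\log\phi_1(s)=-a\log(1+bs)$, and put no restriction on $F_2$. As $s\to\infty$ we have $\dot\phi_1/\phi_1=O(\log s)$, whereas $s^2\phi_1'/\phi_1\sim-as$. Hence $\gamma=0$. For the inverse Gaussian family, $\log\phi_1(s)=a(1-\sqrt{1+bs})$. The two orders are then $O(s^{1/2})$ and $s^{3/2}$, and again $\gamma=0$.
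\end{ex}

\begin{ex}\label{ex:null}
\emph{The exceptional direction.} Let $f_1,f_2$ be restrictions of Schwartz functions to $[0,\infty)$, with $f_i(0)=0$. Write $Nu=(tu)''$ and $Mu=(tu')'$. Put $\sigma_1=-1$, $\sigma_2=1$ and $\dot f_i=\sigma_iNf_i$. This is the direction \eqref{exc} with $\gamma=1$. We check that $\dot p\equiv0$.

For smooth, rapidly decreasing $a$ and $b$, integration by parts gives
\[
a\star Nb-(Na)\star b=N(a\star b)+a(0)b,\qquad a'\star b=-a(0)b-(a\star b)' .
\]
Since $Mu=Nu-u'$ and $f_i(0)=0$, it follows that
\[
f_i\star Mu-(Nf_i)\star u=M(f_i\star u),\qquad u\star Nf_i-(Mu)\star f_i=M(u\star f_i).
\]
The relation $\dot x_i=-\sigma_iMx_i$ holds for $x=\pi$. By the last display it is preserved by $K$ and $H$, and it is clearly preserved by $E_1$ and $E_2$. As $m(Mx_i)=0$, the derivative of \eqref{word} vanishes.
\end{ex}

\begin{ex}\label{ex:atom}
\emph{Simultaneous events.} Let $F_i$ have an atom of size $a_i$ at zero and otherwise be exponential with rate $\lambda_i$. The labels form a Markov chain, which leaves $i$ with probability $(1-a_i)\lambda_{i'}/(\lambda_1+\lambda_2)$. Both probabilities equal $1/3$ for
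\[
(a_1,a_2,\lambda_2/\lambda_1)=(1/2,0,2)\quad\text{and for}\quad (a_1,a_2,\lambda_2/\lambda_1)=(1/3,1/3,1).
\]
Proposition \ref{p:id} therefore fails if atoms at zero are admitted.
\end{ex}

\section{Estimation}

We observe the first $n$ events of the merged record. The estimators use only their labels, so their distributions are free of $\Gamma$. The use of two units is essential here: with a single unit, every statistic that is invariant under transformations of time is constant.

For the nonparametric estimator define
\[
d(p,q)=\sum_w4^{-|w|}|p(w)-q(w)|,\qquad
\pen(g)=\sum_{i=1}^2\int_0^\infty[t^3+\log^+g_i(t)]\,g_i(t)\,dt .
\]

\begin{con}\label{c:pen}
The true densities satisfy $\pen(f)<\infty$.
\end{con}

No bound on $\pen(f)$ has to be known. Among pairs of densities $g$ whose means sum to one, let $\hat f_n$ minimize
\begin{equation}\label{crit}
d(\hat p_n,p_g)+n^{-1/5}\pen(g)
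\end{equation}
to within $n^{-1/5}$. The points $(p_g,\pen(g))$ with $\pen(g)<\infty$ lie in a separable metric space. Hence $\hat f_n$ can be chosen measurably from a fixed countable set. Let $\hat F_{n1},\hat F_{n2}$ be the corresponding distribution functions.

\begin{prop}\label{p:np}
Under Conditions \ref{c:model} and \ref{c:pen},
\[
\max_{i=1,2}\ \sup_{t\ge0}|\hat F_{ni}(t)-F_i(t)|\to0\quad\text{almost surely.}
\]
\end{prop}

Next let $\{f_\theta\}$ be a family of pairs of densities, indexed by an open subset of $\R^d$. Let $\Theta$ be a compact subset of the index set, with the true value $\theta_0$ in its interior.

\begin{con}\label{c:par}
\mbox{}
\begin{itemize}
\item[(i)] Each $f_\theta$ satisfies Condition \ref{c:model}. The map $\theta\mapsto f_\theta$ is one-to-one and continuously differentiable in $L^1((1+t)dt)$.
\item[(ii)] For $\theta\in\Theta$ and $v\ne0$, the derivative of $f_\theta$ along $v$ does not satisfy \eqref{exc} for any $\gamma\in\R$.
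\item[(iii)] Both gap distributions have finite third moments at $\theta_0$.
\end{itemize}
\end{con}

In Examples \ref{ex:common} and \ref{ex:gamma}, part (ii) requires only that the derivative of $\theta\mapsto f_\theta$ have full rank. Let $p^{(l)}(\theta)$ and $\hat p_n^{(l)}$ be the vectors with entries $p_{f_\theta}(w)$ and $\hat p_n(w)$, $|w|=l$. Let $\hat\theta_n$ minimize the Euclidean distance $|\hat p_n^{(l)}-p^{(l)}(\theta)|$ over $\Theta$.

\begin{prop}\label{p:par}
Under Condition \ref{c:par} there is an $l_0$ such that the following holds for each fixed $l\ge l_0$. The Jacobian $V$ of $p^{(l)}$ at $\theta_0$ has rank $d$, and $\hat\theta_n\to\theta_0$ almost surely. Further, $\sqrt n(\hat p_n^{(l)}-p^{(l)}(\theta_0))$ has a normal limit $\mathcal N(0,\Sigma)$, and
\[
\sqrt n(\hat\theta_n-\theta_0)\Rightarrow\mathcal N\bigl(0,\ (V^TV)^{-1}V^T\Sigma V(V^TV)^{-1}\bigr).
\]
\end{prop}

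We do not claim that $\hat\theta_n$ is efficient, and we give no rate of convergence for $\hat F_{ni}$.

\section{Proof of Propositions \ref{p:id} and \ref{p:lin}}

\subsection{Auxiliary lemmas}

We prove both propositions at once by letting the densities take values in a two-dimensional algebra. For $\kappa\in\{0,1\}$ let
\[
\A=\{a+\eps b:\ a,b\in\R\},\qquad \eps^2=\kappa\eps .
\]
The maps $\iota_0(a+\eps b)=a$ and $\iota_1(a+\eps b)=a+\kappa b$ are homomorphisms onto $\R$. An element is called \emph{real} if $b=0$, and \emph{positive} if both of its images are positive. If $\kappa=1$, then $(\iota_0,\iota_1)$ identifies $\A$ with $\R\times\R$.

For Proposition \ref{p:id} we take $\kappa=1$ and replace $f_i$ by $f_i+\eps(\tilde f_i-f_i)$. For Proposition \ref{p:lin} we take $\kappa=0$ and replace $f_i$ by $f_i+\eps\dot f_i$. Until the last step of the proof, $f_i$ denotes this $\A$-valued function. Thus $m(f_i)=1$, and $\iota_0f_i$ and $\iota_1f_i$ are probability densities with finite means. The spaces $L$ and $\M$ now have coefficients in $\A$, and are regarded as real Banach spaces. The objects $\bar F_i,\mu_i,\phi_i,K,H,\pi$ are defined by the same formulas as before, and \eqref{assoc}--\eqref{mass} remain valid.

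The coefficient of $\eps$ in \eqref{word} is $p_{\tilde f}(w)-p_f(w)$ in the first case and $\dot p(w)$ in the second. The hypothesis of either proposition therefore reads:
\begin{equation}\label{real}
\text{the expression \eqref{word} is real for every word } w.
\end{equation}
The three lemmas of this subsection do not use \eqref{real}.

For $\beta\in\A$ define $\chi_i(\beta)=\bar F_i+\beta(\delta-f_i)\in\M$. Its Laplace transform is
\begin{equation}\label{chi}
(1-\phi_i(s))(\beta+1/s).
\end{equation}

\begin{lem}\label{l:inv}
If $\beta$ is positive, then $\chi=\chi_i(\beta)$ is invertible in $\M$. Every closed real subspace $\V$ of $L$ with $\chi\star\V\subset\V$ satisfies $\chi^{-1}\star\V\subset\V$.
\end{lem}

\begin{proof}
We use the Paley--Wiener theorem \cite[Chapter 2]{GLS}: a real measure $c\delta+a$ is invertible in $\M$ if $c\ne0$ and its Laplace transform has no zero in $\operatorname{Re}s\ge0$.

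Apply $\iota_0$ or $\iota_1$ to \eqref{chi}. For $s\ne0$ in the closed half-plane, absolute continuity gives $|\phi_i(s)|<1$. Both factors then have positive real part, so their product lies outside $(-\infty,0]$. At $s=0$ the value is $\mu_i>0$, and the atom of $\chi$ is $\beta>0$. Hence both images of $\chi+\lambda\delta$ are invertible for every $\lambda\ge0$. The formula
\[
(u+\eps v)^{-1}=u^{-1}-\eps\,v*u^{-1}*(u+\kappa v)^{-1}
\]
shows that $\chi+\lambda\delta$ is itself invertible.

Consider the set of $\lambda\ge0$ for which $(\chi+\lambda\delta)^{-1}$ preserves $\V$. Expansion in Neumann series shows that it is open and contains all large $\lambda$. It is closed by continuity, so it contains $0$.
\end{proof}

Write $\chi_i=\chi_i(1)$ and $e(t)=e^{-t}$. Comparison of Laplace transforms gives
\begin{equation}\label{fact}
\bar F_i=e*\chi_i,\qquad \delta-f_i=(\delta-e)*\chi_i .
\end{equation}

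\begin{lem}\label{l:dense}
If a closed real subspace $\V$ of $L\times L$ is invariant under $K$, then $(1-K)\V$ is dense in $\V$.
\end{lem}

\begin{proof}
The norm of $K^n$ is $O(n)$. Thus $R_r=\sum_{n\ge0}r^nK^n$ converges for $0<r<1$ and preserves $\V$. Since
\[
x-(1-r)R_rx=r(1-K)R_rx,
\]
it suffices to prove that $(1-r)R_rx\to0$ as $r\uparrow1$.

For a probability density $g$ and a real integrable function $u$, we have $\|g^{*n}\star u\|\le\int g^{*n}(t)\,I|u|(t)\,dt\to0$. This proves the claim for real densities, and hence for $\kappa=1$.

If $\kappa=0$, write $f_i=f_i^0+\eps\dot f_i$, and decompose $\chi_i$ and $K$ in the same way. Then
\[
R_r=R_r^0+\eps r(R_r^0)^2\dot K .
\]
By \eqref{fact}, $\dot f_i=(\delta-f_i^0)*g_i$ with $g_i=-(\chi_i^0)^{-1}*\dot\chi_i\in L$. Hence $\dot K=(1-K^0)G$ for a bounded operator $G$ that commutes with $K^0$. The operator $(1-K^0)R_r^0=1-(1-r)K^0R_r^0$ has norm at most $2$. So the claim again follows from the real case.
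\end{proof}

Define operators $O_i$ on $L$ and $O$ on $L\times L$ by
\begin{equation}\label{O}
O_iu=(a+Ia)\star f_i\quad\text{with } a=\chi_i^{-1}\star u,\qquad (Ox)_{i'}=O_ix_i .
\end{equation}
Put $\rho=(1-K)\pi=H\pi$.

\begin{lem}\label{l:O}
\mbox{}
\begin{itemize}
\item[(i)] The operator $O$ is compact.
\item[(ii)] For $u\in L$,
\[
O_i((\delta-f_i)\star u)=u\star f_i,\qquad O_i(\bar F_i\star u)=m(u)\bar F_i-u\star\bar F_i .
\]
In particular, $O(1-K)=H$.
\item[(iii)] We have $m(Ox)=m(x)$. For real densities, $O=\sum_{n\ge0}HK^n$ is the transition operator of the chain observed at its changes of label.
\item[(iv)] If $Ox=x$ and $m(x)=0$, then $x=0$. The kernel of $1-O$ is $\A\rho$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{lyap}, $O_iu=m(a)\bar F_i+a\star(f_i-\bar F_i)$. For real $g\in L$, the shifts $g(\cdot+t)$ depend continuously on $t$ and tend to zero. They therefore form a relatively compact subset of $L$. If $a$ is real and $\|a\|\le1$, then $a\star g$ lies in the closed absolutely convex hull of this set, which is compact. Thus $a\mapsto a\star g$ is compact, and (i) follows on separating the coefficients of $1$ and $\eps$.

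(ii) Since $Ie=e$ and $m(e)=1$, \eqref{lyap} gives $e\star u+I(e\star u)=Iu$. By \eqref{fact}, the argument $(\delta-f_i)\star u$ in \eqref{O} corresponds to $a=u-e\star u$, so that $a+Ia=u$. The argument $\bar F_i\star u$ corresponds to $a=e\star u$, so that $a+Ia=Iu$. Finally, $(Iu)\star f_i=m(u)\bar F_i-u\star\bar F_i$ by \eqref{lyap}.

(iii) By \eqref{mass}, $m(Hx)=m((1-K)x)$. Thus $O$ preserves mass on the range of $1-K$, which is dense by Lemma \ref{l:dense}. For real densities the Markov operator $\sum HK^n$ also maps $(1-K)x$ to $Hx$, so it equals $O$.

(iv) Consider first real densities and a real $x\ne0$ with $Ox=x$ and $m(x)=0$. Then $|x|\le O|x|$, and equality holds because the masses agree. Hence the positive and negative parts $x^+$ and $x^-$ are both invariant and nonzero. Consider the event that all but finitely many changes of label lead to a state in $\{x>0\}$. It has probability $1$ when the initial density is proportional to $x^+$, and probability $0$ when it is proportional to $x^-$. This contradicts Lemma \ref{l:couple}.

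The first assertion follows for $\kappa=1$ by applying $\iota_0$ and $\iota_1$. For $\kappa=0$ it follows by treating first the real part of $x$ and then the coefficient of $\eps$. By (ii), $O\rho=H\pi=\rho$. Also $m(\rho)$ is positive, since each of its images is the stationary probability of a change of label. So $m(\rho)$ is invertible in $\A$, and the second assertion follows from the first.
\end{proof}

\subsection{The space generated by the labels}

Assume \eqref{real}. Let $\G$ be the closed \emph{real} linear span of the vectors
\[
E_{w_l}P\cdots E_{w_2}PE_{w_1}\pi .
\]
This is the smallest closed real subspace that contains $\pi$ and is invariant under $E_1$, $E_2$, $K$ and $H$. It is a product $\G_1\times\G_2$, and \eqref{real} implies that
\begin{equation}\label{realG}
m(u)\ \text{is real for every } u\in\G_1\cup\G_2 .
\end{equation}
In particular, $\mu_1$ and $\mu_2$ are real. Lemma \ref{l:dense} and the relation $O(1-K)=H$ show that $O\G\subset\G$.

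\begin{lem}\label{l:key}
There are $\gamma_1,\gamma_2\in\R$ with $\gamma_1+\gamma_2=0$ such that the measures $D_i=\chi_i(\eps\gamma_i)$ satisfy $D_i\star\G_i\subset\G_i$ for $i=1,2$.
\end{lem}

\begin{proof}
We first show that $D_i\star\pi_i\in\G_i$ for suitable $\gamma_i$. Set
\[
y=(\bar F_1\star\bar F_2,\ -\bar F_2\star\bar F_1),\qquad q=(\mu_1\bar F_2,\ -\mu_2\bar F_1).
\]
Lemma \ref{l:O}(ii) gives $O_1y_1=\mu_2\bar F_1+y_2$ and $O_2y_2=-\mu_1\bar F_2+y_1$. Hence $y$ solves the Fredholm equation
\begin{equation}\label{fred}
y-Oy=q .
\end{equation}
Because the means are real, $q$ belongs to $\G^0=\{x\in\G:\ m(x)=0\}$. This closed subspace is invariant under the compact operator $O$, and $1-O$ is one-to-one on it by Lemma \ref{l:O}(iv). By the Fredholm alternative, \eqref{fred} has a solution in $\G^0$. That solution differs from $y$ by an element of $\A\rho$. Since $\rho\in\G$, we conclude that
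\[
y-\eps\gamma\rho\in\G\quad\text{for some }\gamma\in\R .
\]
Put $\gamma_1=-\gamma$ and $\gamma_2=\gamma$. As $\rho_i=(\delta-f_i)\star\pi_i$, the two coordinates of this vector are $D_1\star\pi_1$ and $-D_2\star\pi_2$.

Now let $\V_i=\{u\in\G_i:\ D_i\star u\in\G_i\}$. This is a closed real subspace containing $\pi_i$. By \eqref{assoc} it is invariant under $u\mapsto f_i\star u$. We claim that $u\in\V_i$ implies $u\star f_i\in\V_{i'}$.

By \eqref{lyap}, $\bar F_{i'}\star b=(\delta-f_{i'})\star Ib$ for $b\in L$, and $I(u\star f_i)=u\star\bar F_i$. Therefore
\[
D_{i'}\star(u\star f_i)=(\delta-f_{i'})\star\bigl[u\star\bar F_i+\eps\gamma_{i'}\,u\star f_i\bigr].
\]
By Lemma \ref{l:O}(ii) and $\gamma_{i'}=-\gamma_i$, the term in brackets equals
\[
m(u)\bar F_i-O_i(D_i\star u).
\]
The first term lies in $\G_{i'}$, because $\bar F_i=\pi_{i'}$ and $m(u)$ is real by \eqref{realG}. The second lies in $\G_{i'}$, because $u\in\V_i$ and $O\G\subset\G$. Since $\G_{i'}$ is invariant under $(\delta-f_{i'})\star$, the claim follows.

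Thus $\V_1\times\V_2$ contains $\pi$ and is invariant under $E_1$, $E_2$, $K$ and $H$. It is therefore equal to $\G$.
\end{proof}

\subsection{Recovery of the Laplace transforms}

Let $\beta$ be a real number such that $b=\beta+\eps\gamma_i$ is positive. The measure $\chi_i(b)=D_i+\beta(\delta-f_i)$ preserves $\G_i$ by Lemma \ref{l:key}, and so does its inverse by Lemma \ref{l:inv}. Hence $\G_i$ is preserved by $k=(\delta-f_i)*\chi_i(b)^{-1}$. By \eqref{chi}, $\hat k(s)=s/(1+bs)$, so
\[
k=b^{-1}\delta-b^{-2}e^{-t/b},
\]
where the exponential is taken in $\A$. Fubini's theorem gives
\[
m(k\star\pi_i)=b^{-1}\int_0^\infty e^{-t/b}\,\bar F_{i'}(t)\,dt=1-\phi_{i'}(1/b).
\]
It follows from \eqref{realG} that
\begin{equation}\label{final}
\phi_{i'}\Bigl(\frac1{\beta+\eps\gamma_i}\Bigr)\ \text{is real.}
\end{equation}
We now return to the real notation of Section 2.

If $\kappa=1$, then \eqref{final} says that
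\[
\phi_{i'}(1/\beta)=\tilde\phi_{i'}(1/(\beta+\gamma_i)),\qquad \beta>\max(0,-\gamma_i).
\]
Suppose that $\gamma_i>0$ for some $i$, and let $\beta\downarrow0$. The left side tends to $0$, since $F_{i'}$ has no atom at zero. The right side tends to $\tilde\phi_{i'}(1/\gamma_i)>0$, a contradiction. As $\gamma_1+\gamma_2=0$, both constants vanish. Hence $\phi_i=\tilde\phi_i$ on $(0,\infty)$ for $i=1,2$, which proves Proposition \ref{p:id}.

If $\kappa=0$, put $s=1/\beta$, so that $1/(\beta+\eps\gamma_i)=s-\eps\gamma_is^2$. The coefficient of $\eps$ in \eqref{final} is $\dot\phi_{i'}(s)-\gamma_is^2\phi_{i'}'(s)$, and it vanishes for all $s>0$. This is \eqref{exc} with $\gamma=\gamma_2$, which proves Proposition \ref{p:lin}. \qed

\section{Proof of Propositions \ref{p:np} and \ref{p:par}}

All functions in this section are real. The letter $C$ denotes constants that depend only on the true densities $f$.

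\subsection{An auxiliary lemma}

\begin{lem}\label{l:clt}
Assume Condition \ref{c:model}, and suppose that $F_1$ and $F_2$ have finite third moments. Then any finite collection of the variables $\sqrt n(\hat p_n(w)-p_f(w))$ has a centered normal limit, and $d(\hat p_n,p_f)=O(n^{-1/4})$ almost surely.
\end{lem}

\begin{proof}
Couple the chain with a stationary copy, as in Lemma \ref{l:couple}. Each word count changes by at most the coupling time, so we may assume that the chain is stationary. Fix a word $w$ of length $l$. Let $Y_k$ be the indicator of $\{W_k\cdots W_{k+l-1}=w\}$, and let $\F_k=\sigma(\xi_j:j\le k)$. Write
\[
E[Y_k\mid\F_k]-p_f(w)=\psi(\xi_k).
\]
Then $|\psi|\le1$ and $\int\psi\pi=0$. A star on an operator will denote its adjoint, acting on functions of the state.

We first solve the equation $h-P^*h=\psi$. Put $h_0=\sum_{n\ge0}(K^*)^n\psi$. It is dominated by a renewal function, so $|h_0(i,z)|\le C(1+z)$. Since $\sum_nK^n\rho=\pi$, we have $\int h_0\rho=0$. Lorden's inequality \cite{Lo} bounds the mean overshoot of the $i$th renewal process over any level by $EX_{i1}^2/\mu_i$. Hence $|O^*h_0|\le C$, and $\int(O^*h_0)\rho=\int h_0\rho=0$.

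By Lemma \ref{l:O}, $O$ is compact and the kernel of $1-O$ is spanned by $\rho$. The Fredholm alternative and the open mapping theorem give a solution of $h_1-O^*h_1=O^*h_0$ with $\|h_1\|_\infty\le C$. The function $h=h_0+h_1$ satisfies $h=h_0+O^*h$. Applying $1-K^*$ gives $(1-K^*)h=\psi+H^*h$, that is, $h-P^*h=\psi$. Also $|h(i,z)|\le C(1+z)$, so the third moment assumption yields $Eh(\xi_1)^2\le C$.

We can now write
\begin{align*}
Y_k-p_f(w)={}&\bigl[h(\xi_{k+1})-P^*h(\xi_k)\bigr]+\bigl[h(\xi_k)-h(\xi_{k+1})\bigr]\\
&+\sum_{j=1}^{l-1}\bigl(E[Y_k\mid\F_{k+j}]-E[Y_k\mid\F_{k+j-1}]\bigr).
\end{align*}
The second bracket telescopes. The first bracket, and each term of the sum, form a stationary sequence of square integrable martingale differences in $k$. The count $n\hat p_n(w)$ differs from $\sum_{k\le n}Y_k$ by at most $l$. Consequently
\begin{equation}\label{L2}
\|n(\hat p_n(w)-p_f(w))\|_2\le Cl\sqrt n .
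\end{equation}
After shifting the indices, $n(\hat p_n(w)-p_f(w))$ is a martingale with stationary ergodic increments plus a term bounded in $L^2$. The normal limit follows from the martingale central limit theorem \cite{Bi} and the Cram\'er--Wold device.

Finally, put $U_n=n\,d(\hat p_n,p_f)$. By \eqref{L2}, $\|U_n\|_2\le C\sqrt n$. Chebyshev's inequality and the Borel--Cantelli lemma show that, almost surely, $U_n\le n^{3/4}$ for all large $n$ of the form $j^3$. Since $|U_{n+1}-U_n|\le1$ and the distance between consecutive cubes is $O(n^{2/3})$, we get $U_n=O(n^{3/4})$ for all $n$.
\end{proof}

\subsection{Proof of Proposition \ref{p:np}}

Compare the values of \eqref{crit} at $\hat f_n$ and at $f$. By Lemma \ref{l:clt}, almost surely,
\[
\limsup_n\pen(\hat f_n)\le\pen(f)+1,\qquad d(p_{\hat f_n},p_f)\to0 .
\]
Fix such a realization. The densities $\hat f_{ni}$ are uniformly integrable and have bounded third moments. By the Dunford--Pettis theorem, every subsequence has a further subsequence converging weakly in $L\times L$ to a pair of densities $g$. Along it the means converge, and the survival functions converge in $L$. In particular, $g$ satisfies Condition \ref{c:model}.

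For a given word $w$, \eqref{word} is the integral of a product density over a set defined by finitely many linear inequalities. The factors are one survival function and $|w|-1$ gap densities. The boundary of the set has Lebesgue measure zero, so $p_{\hat f_n}(w)\to p_g(w)$ along the subsequence. Thus $p_g=p_f$, and $g=f$ by Proposition \ref{p:id}. The whole sequence $\hat F_{ni}$ therefore converges weakly to $F_i$. The convergence is uniform because $F_i$ is continuous. \qed

\subsection{Proof of Proposition \ref{p:par}}

Since $p_f(w)=p_f(w1)+p_f(w2)$, the vector $p^{(l)}$ determines the probabilities of all shorter words. We claim that, for all large $l$, the map $p^{(l)}$ is one-to-one on $\Theta$ and its Jacobian has rank $d$ throughout $\Theta$.

Suppose that the rank condition fails for infinitely many $l$. By compactness there are $\theta\in\Theta$ and a unit vector $v$ such that the derivative of $p_{f_\theta}(w)$ along $v$ vanishes for every $w$. This contradicts Proposition \ref{p:lin} and Condition \ref{c:par}(ii).

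Suppose next that $p^{(l)}(\theta_l)=p^{(l)}(\theta_l')$ with $\theta_l\ne\theta_l'$ for infinitely many $l$. Pass to a subsequence along which $\theta_l$, $\theta_l'$ and $(\theta_l-\theta_l')/|\theta_l-\theta_l'|$ converge. By Proposition \ref{p:id}, the first two limits are the same point $\theta$. If $v$ is the third limit, then the derivative of every $p_{f_\theta}(w)$ along $v$ vanishes, and we reach the same contradiction. This proves the claim.

Fix such an $l$. The map $p^{(l)}$ has a continuous inverse on its image, so Lemma \ref{l:couple} gives $\hat\theta_n\to\theta_0$ almost surely. For large $n$ the minimizer is an interior point of $\Theta$. With $V(\theta)$ denoting the Jacobian of $p^{(l)}$, it satisfies
\[
V(\hat\theta_n)^T\bigl(\hat p_n^{(l)}-p^{(l)}(\hat\theta_n)\bigr)=0 .
\]
Moreover, $p^{(l)}(\hat\theta_n)-p^{(l)}(\theta_0)=(V+o(1))(\hat\theta_n-\theta_0)$. Hence
\[
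\sqrt n(\hat\theta_n-\theta_0)=\bigl[(V^TV)^{-1}V^T+o(1)\bigr]\sqrt n\bigl(\hat p_n^{(l)}-p^{(l)}(\theta_0)\bigr),
\]
and Lemma \ref{l:clt} completes the proof. \qed

\end{document}
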